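\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\ca}{\textsc{ca}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Neigh}{\mathcal{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Inverting post-surjective cellular automata by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Capobianco, Kari and Taati proved that post-surjective cellular
  automata on sofic groups are reversible. They first obtain
  pre-injectivity by excluding mutually erasable patterns, and then
  pass to reversibility by a second theorem. We replace both stages
  with one count, which yields the local rule of the inverse. It shows
  that the relation between the old state of a cell and the new states
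  around it has so few elements that it must be a function. The proof
  is self-contained and does not need the group to be finitely
  generated.
\end{abstract}

\section{Introduction}

A cellular automaton (\ca) on a group updates the states of all the
elements of the group at once, by one local rule. A recurring question
is how much of the pigeonhole principle survives for such maps. On
amenable groups, the Garden of Eden theorem says that a \ca\ is
surjective exactly when it is \emph{pre-injective}, meaning that every
finite change of a configuration shows in its image \citep{csms99}. On
the larger class of sofic groups, injectivity implies surjectivity
\citep{gro99,weiss00}.

\citet{ckt17} studied the dual of pre-injectivity. They call a \ca\
\emph{post-surjective} if every finite change of the image can be
produced by a finite change of the configuration. Their main result is
that, on a sofic group, such a \ca\ is pre-injective and reversible.
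The proof has two stages. The first is by contradiction: a failure of
pre-injectivity gives two mutually erasable patterns, and an argument
in the manner of \citet{moore62} makes the image of the \ca\ on a
finite approximation of the group too small. The second stage is a
separate theorem, valid on all groups, by which pre-injectivity and
post-surjectivity together imply reversibility.

\citet{dg20} simplified the second stage. For linear \ca, \citet{b17}
derived the first stage from the Gromov--Weiss theorem by duality.
\citet{ph24,ph25} adapted the original method to algebraic group
alphabets and to non-uniform automata. For arbitrary \ca, the simplest
earlier proof known to us is the original first stage followed by the
argument of Doucha and Gismatullin.

In this paper we reach reversibility in one stage. For a
post-surjective \ca\ $F$ with set of states $S$ and a suitable finite
set $D$, we count the pairs
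\[
  \bigl( x(1),\, F(x)|_D \bigr)
\]
as $x$ ranges over all configurations. On a finite approximation of
the group, such pairs can be prescribed independently at well
separated points, and the image can still be prescribed at nearly all
the points they do not cover. This leaves room for only $|S|^{|D|}$
pairs, one for each value of the second component. The list of pairs
is therefore the rule table of $F^{-1}$.

We keep three ingredients of the original proof, and prove them anew:
a compactness argument (Lemma~\ref{lem:local}), the correction of an
image one point at a time on a finite approximation
(Lemma~\ref{lem:transfer}), and the maximal packing of
\citet{weiss00}. The count of pairs is, as far as we know, new. It
makes the mutually erasable patterns, the upper bound on the image, and
the whole second stage unnecessary. The Curtis--Hedlund--Lyndon
theorem and the reduction to finitely generated subgroups are not used
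either.

The main result is Theorem~\ref{thm:main}. For completeness we also
prove the two other theorems of \citet{ckt17}, as
Theorems~\ref{thm:pre-post} and~\ref{thm:balanced}. The arguments for
those two are essentially known, and Theorem~\ref{thm:main} depends on
neither.

\section{Background}

Throughout, $\GG$ is a group with identity $1$, and $S$ is a finite set
of $s\geq2$ \emph{states}. For $D,E\subseteq\GG$ we write
$DE=\{de \mid d\in D,\ e\in E\}$, $D^2=DD$ and $D^3=DDD$.

A \emph{configuration} is an element of $S^\GG$, which is a compact
Hausdorff space in the product topology. A \emph{pattern} is a map from
a finite set to $S$. Configurations that agree outside a finite set are
called \emph{asymptotic}. Those asymptotic to a given one form a dense
set. If $y$ is a configuration or a pattern, $y[g\mapsto a]$ denotes
$y$ with its value at $g$ replaced by $a$. The \emph{translations} are
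given by $\sigma_g(x)(k)=x(gk)$.

A \emph{cellular automaton} with finite \emph{neighborhood}
$\Neigh\subseteq\GG$ and \emph{local rule} $f:S^\Neigh\to S$ is the map
$F:S^\GG\to S^\GG$ given by
\[
  F(x)(g) = f\bigl( \sigma_g(x)|_\Neigh \bigr) .
\]
Thus $F(x)(g)$ depends only on $x|_{g\Neigh}$. The map $F$ is
continuous, commutes with translations, and sends asymptotic
configurations to asymptotic configurations. It is \emph{reversible} if
it has a two-sided inverse which is a \ca, and \emph{pre-injective} if
$F(x)\neq F(y)$ whenever $x$ and $y$ are distinct and asymptotic.

\section{Post-surjectivity}

\begin{definition}[\citealp{ckt17}]
  A \ca\ $F$ is \emph{post-surjective} if, for all $x\in S^\GG$ and all
  $y$ asymptotic to $F(x)$, some $x'$ asymptotic to $x$ satisfies
  $F(x')=y$.
\end{definition}

A reversible \ca\ has this property, with $x'=F^{-1}(y)$. A
post-surjective \ca\ is surjective, since its image is both dense and
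compact.

We first need to know that one point of the image can be corrected by a
change of bounded extent. This is Lemma~1 of \citet{ckt17}, stated here
for an arbitrary group.

\begin{lemma}
  \label{lem:local}
  Let $F$ be a post-surjective \ca\ with neighborhood $\Neigh$. There
  is a finite set $D=D^{-1}\supseteq\Neigh\cup\{1\}$ such that, for all
  $x\in S^\GG$, $g\in\GG$ and $a\in S$, some $x'$ that agrees with $x$
  outside $gD$ satisfies $F(x')=F(x)[g\mapsto a]$.
\end{lemma}

\begin{proof}
  By translation it is enough to treat $g=1$. For each finite
  $D=D^{-1}\supseteq\Neigh\cup\{1\}$, let $O_D$ be the set of pairs
  $(x,a)$ for which such an $x'$ exists. A change of $x$ inside $D$
  affects the image only on $D^2$, and the image on $D^2$ is computed
  from the states on $D^3$. So membership in $O_D$ depends only on
  $x|_{D^3}$ and $a$, and $O_D$ is open. The sets $O_D$ grow with $D$,
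  and by post-surjectivity they cover the compact space
  $S^\GG\times S$. Hence one of them is the whole space.
\end{proof}

Given a post-surjective $F$, we fix such a set $D$ and put
\[
  P = \bigl\{ \bigl( x(1),\, F(x)|_D \bigr) \bigm| x\in S^\GG \bigr\}
  \subseteq S\times S^D .
\]

\begin{lemma}
  \label{lem:table}
  Let $F$ be post-surjective. If $|P|\leq s^{|D|}$, then $F$ is
  reversible, and its inverse has neighborhood $D$.
\end{lemma}

\begin{proof}
  Since $F$ is surjective, so is the projection $P\to S^D$, which is
  then a bijection. Hence there is $h:S^D\to S$ with $x(1)=h(F(x)|_D)$
  for all $x$. Applied to the translates of $x$, this says that the
  \ca\ with local rule $h$ is a left inverse of $F$. A left inverse of
  a surjection is two-sided.
\end{proof}

\begin{example}
  Let $F(x)(i)=x(i)+x(i+1) \bmod 2$ on $\{0,1\}^{\mathbb{Z}}$. This
  \ca\ is surjective, and flipping every bit of $x$ preserves $F(x)$.
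  Whatever finite set $D$ is used to define $P$, we get
  $P=S\times S^D$. So surjectivity alone does not give the bound in
  Lemma~\ref{lem:table}.
\end{example}

One way to get the bound is to assume pre-injectivity. The argument
below is that of \citet[Section~1]{dg20}, and is not used afterwards.

\begin{theorem}[{\citealp[Theorem~1]{ckt17}}]
  \label{thm:pre-post}
  On any group, a \ca\ that is both post-surjective and pre-injective
  is reversible.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:table}, it suffices to show that $F(x)|_D=F(y)|_D$
  implies $x(1)=y(1)$. Changing $y$ outside $D^2$ affects neither
  equality, so we may take $y$ asymptotic to $x$. Then $F(y)$ differs
  from $F(x)$ at finitely many points $g$, all outside $D$. Correct
  them in turn by Lemma~\ref{lem:local}. As $1\notin gD$, the state at
  $1$ never changes. We end with a configuration asymptotic to $x$ with
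  image $F(x)$, which must be $x$.
\end{proof}

\section{Post-surjectivity on sofic groups}

Sofic groups are due to \citet{gro99} and \citet{weiss00}. We use their
usual description by approximate actions on finite sets; see
\citet{es04} and \citet[Chapter~7]{csc10}.

\begin{definition}
  \label{def:sofic}
  Let $K\subseteq\GG$ be finite with $1\in K$, and let $\varepsilon>0$.
  A \emph{$(K,\varepsilon)$-approximation} of $\GG$ consists of a
  finite set $V$, a permutation $v\mapsto v\cdot g$ of $V$ for each
  $g\in K$, and a set $U\subseteq V$ with
  $|V\setminus U|<\varepsilon|U|$, such that for every $u\in U$:
  \begin{enumerate}
  \item[(a)] the map $g\mapsto u\cdot g$ is injective on $K$, and
    $u\cdot1=u$;
  \item[(b)] $(u\cdot g)\cdot k=u\cdot(gk)$ whenever $g,k,gk\in K$.
  \end{enumerate}
  The group is \emph{sofic} if it has such an approximation for all $K$
  and $\varepsilon$.
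\end{definition}

\citet{ckt17} use Weiss's definition for finitely generated groups. It
asks, for all $r$ and $\delta>0$, for a finite graph $V$ with edges
labeled by a symmetric generating set, and a set $U$ of more than
$(1-\delta)|V|$ vertices, with the following property. For each
$u\in U$ there is a labeled isomorphism $\iota_u$ from the $r$-ball
around $1$ in the Cayley graph onto the $r$-ball around $u$, with
$\iota_u(1)=u$. We recall why this implies Definition~\ref{def:sofic}.
Represent the elements of $K$ by words of length at most $\ell$, and
take $r=2\ell+1$ and $\delta=\varepsilon/(1+\varepsilon)$. From a
vertex $v=\iota_u(k)$ with $k$ of length at most $\ell$, exactly one
path spells the word of $g\in K$. Let $v\cdot g=\iota_u(kg)$ be its
endpoint. The inverse word leads from there only to $v$, so this
partial map is injective and extends to a permutation of $V$. Both (a)
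and (b) follow from the formula for $v\cdot g$.

\begin{theorem}[{\citealp[Theorem~2]{ckt17}}]
  \label{thm:main}
  A post-surjective \ca\ on a sofic group is reversible, and in
  particular pre-injective.
\end{theorem}

Let $F$ be post-surjective, with local rule $f:S^\Neigh\to S$ and with
$D$ and $P$ as above. Fix $\varepsilon>0$ and a
$(D^3,\varepsilon)$-approximation $U\subseteq V$. The local rule
defines a map $\varphi:S^V\to S^V$ by
\[
  \varphi(p)(v) = f\bigl( (p(v\cdot n))_{n\in\Neigh} \bigr) .
\]
By (b), it imitates $F$ around each $u\in U$: for $j=1,2$ and
$x\in S^\GG$,
\begin{equation}
  \label{eq:copy}
  p(u\cdot g)=x(g) \ \text{ for all } g\in D^{j+1}
  \quad\Longrightarrow\quad
  \varphi(p)(u\cdot g)=F(x)(g) \ \text{ for all } g\in D^{j} .
\end{equation}
Corrections therefore carry over to $V$, as in the proof of Lemma~2 of
\citet{ckt17}.

\begin{lemma}
  \label{lem:transfer}
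  For all $p\in S^V$, $u\in U$ and $a\in S$, some $p'$ that agrees with
  $p$ outside $u\cdot D$ satisfies
  $\varphi(p')=\varphi(p)[u\mapsto a]$.
\end{lemma}

\begin{proof}
  Choose $x\in S^\GG$ with $x(g)=p(u\cdot g)$ for $g\in D^3$.
  Lemma~\ref{lem:local} gives $x'$, equal to $x$ outside $D$, with
  $F(x')=F(x)[1\mapsto a]$. Using (a), set $p'(u\cdot g)=x'(g)$ for
  $g\in D^3$, and $p'=p$ elsewhere. Then $p'$ agrees with $p$ outside
  $u\cdot D$, and by \eqref{eq:copy} $\varphi(p')$ has the required
  values on $u\cdot D^2$. No other point $v$ sees the change: if
  $v\cdot n=u\cdot d$ with $n\in\Neigh$ and $d\in D$, then
  $v\cdot n=(u\cdot(dn^{-1}))\cdot n$, so
  $v=u\cdot(dn^{-1})\in u\cdot D^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Choose $W\subseteq U$ maximal such that the sets $w\cdot D^2$,
  $w\in W$, are pairwise disjoint. Every $u\in U$ then satisfies
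  $u\cdot g=w\cdot k$ for some $(w,g,k)\in W\times D^2\times D^2$, and
  this triple determines $u$. So $0<|U|\leq|D|^4|W|$. Let
  $Z=U\setminus(W\cdot D)$.

  Pick any pair $(a_w,q_w)\in P$ for each $w\in W$, and any state $b_z$
  for each $z\in Z$. We claim that some $p\in S^V$ satisfies
  \begin{equation}
    \label{eq:prescribe}
    p(w)=a_w, \qquad
    \varphi(p)(w\cdot d)=q_w(d), \qquad
    \varphi(p)(z)=b_z
  \end{equation}
  for all $w\in W$, $d\in D$ and $z\in Z$. Write
  $(a_w,q_w)=(x_w(1),F(x_w)|_D)$, and start from any $p$ with
  $p(w\cdot g)=x_w(g)$ for all $w\in W$ and $g\in D^2$. Such a $p$
  exists by disjointness and (a), and it meets the first two conditions
  by \eqref{eq:copy}. Now enforce the third at each $z\in Z$ in turn,
  by Lemma~\ref{lem:transfer}. The step at $z$ spoils nothing. It
  changes $\varphi(p)$ only at $z\notin W\cdot D$. It changes $p$ only
  on $z\cdot D$, which misses $W$ because $w=z\cdot d$ would give
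  $z=w\cdot d^{-1}\in W\cdot D$. This proves the claim.

  By \eqref{eq:prescribe}, all our choices can be read off from $p$.
  Therefore
  \[
    |P|^{|W|}\, s^{|Z|} \leq s^{|V|} .
  \]
  Since
  $|V|-|Z|\leq|W\cdot D|+|V\setminus U|\leq(|D|+\varepsilon|D|^4)\,|W|$,
  taking $|W|$-th roots gives
  \[
    |P| \leq s^{|D|+\varepsilon|D|^4} .
  \]
  Neither $P$ nor $D$ depends on $\varepsilon$. Hence $|P|\leq s^{|D|}$,
  and $F$ is reversible by Lemma~\ref{lem:table}.
\end{proof}

Thus post-surjectivity and reversibility are equivalent on sofic
groups. The proof also gives $D$ as a neighborhood of the inverse. For
\ca\ already known to be bijective, this was observed by
\citet[Section~2]{dg20}.

\citet{ckt17} conjectured that soficity can be dropped. The following
known link with direct finiteness \citep[see][]{b17,dg20} shows how
that can fail.

\begin{example}
  Let $S$ be a finite field. An element $\alpha$ of the group ring
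  $S[\GG]$ defines a linear \ca\ by
  $F_\alpha(x)(g)=\sum_k\alpha(k)x(gk)$, and
  $F_\alpha\circ F_\beta=F_{\alpha\beta}$. Suppose that
  $\alpha\beta=1\neq\beta\alpha$. If $y$ is asymptotic to
  $F_\alpha(x)$, then $x+F_\beta(y-F_\alpha(x))$ is a pre-image of $y$
  asymptotic to $x$, so $F_\alpha$ is post-surjective. It is not
  reversible, since its right inverse $F_\beta$ is not a left inverse.
  A group and a finite field with such elements are announced in
  \citet{oai26}.
\end{example}

\section{Balancedness}

\begin{definition}
  A \ca\ with neighborhood $\Neigh$ is \emph{balanced} if, for all
  finite $E,M\subseteq\GG$ with $E\Neigh\subseteq M$, each fiber of the
  map $S^M\to S^E$ given by the local rule has $s^{|M|-|E|}$ elements.
\end{definition}

The automata in Theorems~\ref{thm:pre-post} and~\ref{thm:main} have
this property, by the next result. Its proof is a condensed form of the
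original one.

\begin{theorem}[{\citealp[Theorem~3]{ckt17}}]
  \label{thm:balanced}
  On any group, every reversible \ca\ $F$ is balanced.
\end{theorem}

\begin{proof}
  Let $D=D^{-1}$ be finite and contain neighborhoods of $F$ and
  $F^{-1}$. Adding a point to $M$ multiplies the size of each fiber by
  $s$, so we may assume $ED\subseteq M$. Let $X$ consist of the
  $s^{|M|}$ configurations that agree with a fixed one outside $M$. A
  change of $y$ on $E$ changes $F^{-1}(y)$ only on $ED$, so $F(X)$ is
  closed under all changes on $E$. Each of the $s^{|E|}$ patterns on
  $E$ is therefore the restriction of equally many elements of $F(X)$.
  Since $F$ is injective, each equals $F(x)|_E$ for exactly
  $s^{|M|-|E|}$ elements $x$ of $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bartholdi(2017)]{b17}
L.~Bartholdi.
Cellular automata, duality and sofic groups.
\emph{New York J. Math.}, 23:1417--1425, 2017.

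\bibitem[Capobianco et~al.(2017)]{ckt17}
S.~Capobianco, J.~Kari, and S.~Taati.
Post-surjectivity and balancedness of cellular automata over groups.
\emph{Discrete Math. Theor. Comput. Sci.}, 19(3), \#4, 2017.
arXiv:1507.02472.

\bibitem[Ceccherini-Silberstein and Coornaert(2010)]{csc10}
T.~Ceccherini-Silberstein and M.~Coornaert.
\emph{Cellular Automata and Groups}.
Springer, 2010.

\bibitem[Ceccherini-Silberstein et~al.(1999)]{csms99}
T.~Ceccherini-Silberstein, A.~Mach\`{\i}, and F.~Scarabotti.
Amenable groups and cellular automata.
\emph{Ann. Inst. Fourier}, 49:673--685, 1999.

\bibitem[Doucha and Gismatullin(2020)]{dg20}
M.~Doucha and J.~Gismatullin.
On dual surjunctivity and applications.
arXiv:2008.10565, 2020.

\bibitem[Elek and Szab\'o(2004)]{es04}
G.~Elek and E.~Szab\'o.
Sofic groups and direct finiteness.
\emph{J. Algebra}, 280:426--434, 2004.

\bibitem[Gromov(1999)]{gro99}
M.~Gromov.
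Endomorphisms of symbolic algebraic varieties.
\emph{J. Eur. Math. Soc.}, 1:109--197, 1999.

\bibitem[Moore(1962)]{moore62}
E.~F. Moore.
Machine models of self-reproduction.
\emph{Proc. Sympos. Appl. Math.}, 14:17--33, 1962.

\bibitem[OpenAI(2026)]{oai26}
OpenAI.
A counterexample to Kaplansky's direct-finiteness conjecture in
characteristic two.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem[Phung(2024)]{ph24}
X.~K. Phung.
Symbolic group varieties and dual surjunctivity.
\emph{Groups Geom. Dyn.}, 18:213--234, 2024.

\bibitem[Phung(2025)]{ph25}
X.~K. Phung.
On Gottschalk's surjunctivity conjecture for non-uniform cellular
automata.
arXiv:2503.23435, 2025.

\bibitem[Weiss(2000)]{weiss00}
B.~Weiss.
Sofic groups and dynamical systems.
\emph{Sankhy\=a Ser. A}, 62:350--359, 2000.

\end{thebibliography}

\end{document}
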